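\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{amssymb,mathtools,booktabs,xcolor,float,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=teal]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\uBJ}{u_{\mathrm{BJ}}}
\newcommand{\Z}{\mathbb{Z}}
\tikzset{vtx/.style={circle,draw,fill=black!8,inner sep=1.2pt,font=\scriptsize},
lab/.style={fill=white,inner sep=1.5pt,font=\small}}

\begin{document}
\title{The Bernhard--Jablan conjecture fails for two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A certain two-bridge knot with sixteen crossings needs five crossing changes if they are made in minimal diagrams, and at most four otherwise. We extend this example to two-bridge knots with an arbitrarily large difference. It follows that for infinitely many prime alternating knots no crossing change in a minimal diagram lowers the unknotting number. This answers a question of Brittenham and Hermiller.
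\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The two-bridge knot $C(4,5,7)$ has sixteen crossings. Redraw it minimally before every crossing change, and it takes five changes to undo. Start from the nineteen-crossing diagram in Figure~\ref{fig:seed}, and four are enough. Longer twist regions give infinitely many such knots, and stringing copies together makes the saving as large as we like.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=1.1]
\node[vtx] (1) at (0,2) {1};\node[vtx] (2) at (0,0) {2};
\node[vtx] (3) at (-1.9,-1) {3};\node[vtx] (4) at (1.9,-1) {4};
\draw[red,very thick] (1)--node[lab]{$+1$}(2);
\draw[red,very thick] (3)--node[lab]{$+1$}(4);
\draw (1)--node[lab]{$4/5$}(3);\draw (1)--node[lab]{$7/8$}(4);
\draw (2)--node[lab]{$-2$}(3);\draw (2)--node[lab]{$-2$}(4);
\end{tikzpicture}
\caption{A checkerboard graph for $C(4,5,7)$. Each edge carries the rational tangle with the given fraction. Switching the two red crossings leaves a knot that two more changes undo.}
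\label{fig:seed}
\end{figure}

\subsection{The families}\label{sub:main}

Write $u(K)$ for the unknotting number. Bernhard and Jablan \cite{Bernhard,Jablan} conjectured that every nontrivial knot has a minimal crossing diagram in which some crossing change lowers $u$. Brittenham and Hermiller disproved this, and asked whether the conjecture holds for alternating knots and whether there are infinitely many counterexamples \cite[Section~4]{BH-BJ}. We show that infinitely many two-bridge knots are counterexamples.

Let $\uBJ(K)$ be the least length of an unknotting sequence in which each change is made in a minimal diagram of the current knot. This is the weak Bernhard--Jablan number of \cite{BH-BJ}. For a two-bridge knot, let $u_2(K)$ be the least length of an unknotting sequence, in any diagrams, all of whose nontrivial knots are two-bridge. In Conway's notation, put
\[
K_n=C(2n,5,2n+3),\qquad
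J_{n,m}^{\,g}=C(\underbrace{2n,5,2n+2,1,2,m,\ \ldots,\ 2n,5,2n+2,1,2,m}_{g\text{ copies of the six entries}}).
\]

\begin{Theorem}\label{thm:main}
Let $n\geq2$ and $g\geq1$, and let $m\geq4n+12$ be even. Then
\begin{enumerate}
\item[(a)] $u(K_n)\leq n+2<n+3=u_2(K_n)=\uBJ(K_n)$,
\item[(b)] $u(J_{n,m}^{\,g})\leq g(n+2)<g(n+3)=u_2(J_{n,m}^{\,g})=\uBJ(J_{n,m}^{\,g})$,
\item[(c)] for $n=3$ and $g=1$ the upper bound is attained: $u\big(C(6,5,8,1,2,m)\big)=5$.
\end{enumerate}
\end{Theorem}

The unknotting sequences are in Section~\ref{sec:upper} and the obstructions are in Section~\ref{sec:lower}. Corollary~\ref{cor:BJ} then produces the counterexamples, one of them with at most sixteen crossings. Like the argument of \cite{BH-BJ}, it places each counterexample in an explicit finite set of knots without saying which member it is.

\begin{Remark}
The counterexample in \cite[Theorem~1.3]{BH-BJ} is one of four nonalternating knots. Lee recently identified $13n3370$ and $13n1587$ as counterexamples and left the alternating case open \cite{Lee1,Lee2}. A composite alternating counterexample can be extracted from the failure of additivity for $7_1\#\overline{7_1}$ \cite{BH-add}, so the remaining question concerned prime knots. The inequality $u<\uBJ$ was known for the alternating knot $14a2539$ \cite[Section~3]{BH-BJ}. That does not settle the question, because crossing changes in its minimal diagrams lead out of the class of alternating knots. The class of two-bridge knots is closed under such changes.

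On the positive side, the conjecture holds for alternating knots with $u=1$ \cite{McCoy} and for special alternating knots with $u=|\sigma|/2$ \cite{McCoyPark}. Jablan and Sazdanovi\'c computed $\uBJ$ for various families of two-bridge links \cite{JS}.
\end{Remark}

The strategy comes from Dranowski, Kabkov and Tubbenhauer \cite{DKT}. They take the short unknotting sequence for $3_1\#10_6$ from \cite{BH-small} and vary a twist region that the sequence leaves alone, until a lower bound applies. We take the diagram of $15n9318$ in the middle of that sequence and vary two regions. One of our first two switches is the one used in \cite{BH-small}. The other connects this diagram to a two-bridge knot.
\smallskip

\noindent\textbf{AI declaration.}
This note was written by an AI model. No software was run, and the calculations needed for the proofs are given in the text.

\section{Four crossing changes}\label{sec:upper}

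This section proves all the upper bounds. Knots are unoriented and taken up to mirror, which affects none of $u$, $u_2$ and $\uBJ$.

\subsection{Slopes and labeled graphs}\label{sub:graphs}

A \emph{slope} is an element of $\mathbb{Q}\cup\{\infty\}$. Let $L(r,s)$ be the numerator closure of the sum of the rational tangles with fractions $r$ and $-s$. Its branched double cover is the union of two solid tori with meridians $r$ and $s$. By Schubert's classification \cite[Chapter~12]{BZ}, $L(r,s)=L(r',s')$ exactly when an element of $\mathrm{PGL}_2(\Z)$ takes $\{r,s\}$ to $\{r',s'\}$. The determinant of $L(r,s)$ is the intersection number of the two slopes, and $L(r,s)$ is the unknot exactly when this number is one. We write
\[
[a_0,a_1,\ldots,a_t]=a_0+1/[a_1,\ldots,a_t],\qquad
C(a_1,\ldots,a_t)=L(\infty,[0,a_1,\ldots,a_t]).
\]
The last entry may be any slope. Thus $C(\infty)$ is the unknot, and $C(0,j,y)=C(y)$ for $j\in\Z$.

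A connected graph in the sphere with edges labeled by slopes is the checkerboard graph of a link diagram. The vertices are the shaded regions. An edge labeled $r$ carries the rational tangle of fraction $r$, with its two vertices above and below the tangle. Rational tangles are invariant under half-turns, so edges need no direction. An edge labeled $\pm1$ is a single crossing, and negating all labels mirrors the link. Two vertices joined by edges $r$ and $-s$ give $L(r,s)$.

The following moves preserve the link. They are the electrical moves of Goldman and Kauffman \cite{GK}, with a rational tangle allowed on one edge. Here $j\in\Z$.
\begin{enumerate}
\item[(P)] Two edges $r$ and $j$ bounding a bigon merge into one edge $r+j$.
\item[(S)] Two edges $r$ and $1/j$ at a vertex of degree two merge into one edge $(1/r+j)^{-1}$.
\item[(Y)] A triangular face with sides $r,1,-1$ is replaced by a star with a new center. The legs opposite these sides are labeled $-1/r,-1,1$, in that order.
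\end{enumerate}
Moves (P) and (S) absorb $j$ horizontal or vertical half-twists into a rational tangle. In (Y) the two crossings have opposite labels, so one strand passes over, or under, two adjacent ends of the tangle $r$. Slide this strand across the tangle to the other two ends. This exchanges the shaded and unshaded regions around the tangle, so its label becomes $-1/r$. At each endpoint of the old edge $r$, the old crossing is replaced by one with the same label.

\subsection{Flattening a tetrahedron}\label{sub:tetra}

Let $T(p,q,r,s)$ be the tetrahedral graph on the left of Figure~\ref{fig:flatten}. The opposite edges $12$ and $34$ have label $1$, and the edges $13,24,23,14$ have labels $p,q,r,s$.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}
\begin{scope}
\node[vtx] (1) at (0,2) {1};\node[vtx] (2) at (0,0) {2};
\node[vtx] (3) at (-1.9,-1) {3};\node[vtx] (4) at (1.9,-1) {4};
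\draw (1)--node[lab]{$1$}(2);\draw (3)--node[lab]{$1$}(4);
\draw (1)--node[lab]{$p$}(3);\draw (1)--node[lab]{$s$}(4);
\draw (2)--node[lab]{$r$}(3);\draw (2)--node[lab]{$q$}(4);
\end{scope}
\draw[->] (2.1,.5)--(2.9,.5);
\begin{scope}[xshift=5.2cm]
\node[vtx] (1) at (0,2) {1};\node[vtx] (5) at (0,0) {5};
\node[vtx] (3) at (-1.9,-1) {3};\node[vtx] (4) at (1.9,-1) {4};
\draw (1)--node[lab,pos=.6]{$-\frac1r$}(5);\draw (3)--node[lab]{$1$}(4);
\draw (1)--node[lab]{$1{+}p$}(3);\draw (1)--node[lab]{$s$}(4);
\draw (5)--node[lab]{$-1$}(3);\draw (5)--node[lab]{$\frac{q}{1+q}$}(4);
\end{scope}
\draw[->] (7.2,.5)--(8,.5);
\begin{scope}[xshift=10.4cm]
\node[vtx] (1) at (0,2) {1};\node[vtx] (6) at (0,-1) {6};
\node[vtx] (3) at (-1.7,.5) {3};
\draw (1)--node[lab]{$1{+}p$}(3);\draw (3)--node[lab]{$-\frac{1+q}{q}$}(6);
\draw (1)--node[lab]{$-\frac1{1+r}$}(6);
\draw (1) .. controls (2,1.3) and (2,-.3) .. node[lab]{$\frac{s}{1+s}$}(6);
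\end{scope}
\end{tikzpicture}
\caption{Three graphs for the same link. Each arrow uses (Y) once.}
\label{fig:flatten}
\end{figure}

Use (P) to split the edge $13$ into $1+p$ and $-1$, with $-1$ next to the face $123$. Apply (Y) to that face and call the center $5$. The legs $51,53,52$ have labels $-1/r,-1,1$. Now (S) removes the vertex $2$ and leaves an edge $54$ labeled $q/(1+q)$. This is the middle graph.

Apply (Y) to the face $534$ and call the center $6$. The legs $63,65,64$ have labels $-(1+q)/q,-1,1$. Then (S) removes the vertices $5$ and $4$. What remains is three paths from $1$ to $6$:
\begin{equation}\label{eq:theta}
\text{an edge }-\frac1{1+r},\qquad
\text{an edge }\frac{s}{1+s},\qquad
\text{edges }1+p\text{ and }-\frac{1+q}{q}\text{ in series}.
\end{equation}

\subsection{The shortcut}\label{sub:shortcut}

Let $k=2n$ and let $x$ be any positive rational number. Consider
\[
T\Big(\frac{k}{k+1},\,-2,\,-2,\,\frac{x}{x+1}\Big).
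\]
Figure~\ref{fig:seed} is the case $k=4$, $x=7$.

\smallskip
\noindent\textit{The initial link.}
In \eqref{eq:theta} the two single edges are $1$ and $x/(2x+1)$. The edges in series are $(2k+1)/(k+1)$ and $-1/2$, and (S) merges them into $-(2k+1)/(3k+1)$. Adding the edge $1$ by (P) gives $k/(3k+1)$. So the link is
\[
L\Big(\frac{k}{3k+1},-\frac{x}{2x+1}\Big)
=L\Big(-\frac1k,\,5+\frac1x\Big)
=L(\infty,[0,k,5,x])=C(k,5,x).
\]
The first equality uses $z\mapsto3-1/z$ and the second uses $z\mapsto[0,k,z]$.

\smallskip
\noindent\textit{Two switches.}
Switch the crossings $12$ and $34$, and take the mirror image. The graph becomes $T(-k/(k+1),2,2,-x/(x+1))$, so \eqref{eq:theta} applies again. This time the edges in series are $1/(k+1)$ and $-3/2$. After (S) we have three parallel edges
\begin{equation}\label{eq:three}
-\frac13,\qquad -x,\qquad \frac{3}{3k+1}.
\end{equation}

\smallskip
\noindent\textit{The remaining switches.}
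For integers $j$ and $\ell$ we have
\[
j+\frac3{3\ell+1}=j+1+\Big(-\frac3{3\ell-2}-1\Big)^{-1},\qquad
j+2+\frac3{3(\ell-2)+1}=j+1+\Big(-\frac3{3\ell-2}+1\Big)^{-1}.
\]
Expand both right-hand sides by (P) and (S). They differ only in one edge, which is $-1$ in the first and $+1$ in the second. So one crossing change replaces $(j,\ell)$ by $(j+2,\ell-2)$. Starting from $(0,k)$, we reach $(k,0)$ in $n$ changes. The third edge in \eqref{eq:three} is then the integer $k+3$, and (P) merges it with $-1/3$. We have proved that
\begin{equation}\label{eq:shortcut}
n+2\text{ crossing changes take }C(2n,5,x)\text{ to }L\big(2n+\tfrac83,\,x\big).
\end{equation}

For $x=2n+3$ the last two slopes meet once, so $u(K_n)\leq n+2$. Next take $x=[2n+2,1,2,m,y]$. The map $z\mapsto[2n+2,1,2,m+z]$ lies in $\mathrm{PGL}_2(\Z)$ and sends $\infty$ to $2n+8/3$ and $1/y$ to $x$. The last link in \eqref{eq:shortcut} is therefore $C(y)$. Thus $n+2$ changes delete the first six entries of $J_{n,m}^{\,g}$, and $u(J_{n,m}^{\,g})\leq g(n+2)$ by induction.

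\subsection{Unknotting in minimal diagrams}\label{sub:minimal}

The standard diagram of a nontrivial knot $C(a_1,\ldots,a_t)$ with positive integer entries is reduced and alternating, hence minimal. Take $x$ as in either case above. Two changes in the second twist region turn $C(2n,5,x)$ into $C(2n,1,x)$. Since
\[
[\ell,-1,x]=[\ell-2,1,x-2],
\]
switching the single crossing in that region lowers both of its neighbors by two. This is the mechanism of the Bleiler--Nakanishi example $10_8=C(4,1,5)$, see \cite{Bleiler}. After $n$ such steps we reach $C(0,1,x-2n)=C(x-2n)$. For $K_n$ this is the trefoil. For $J_{n,m}^{\,g}$ it is $C(2,1,2,m,y)$, and one more step gives $C(0,1,0,m,y)=C(y)$. Hence
\begin{equation}\label{eq:BJupper}
\uBJ(K_n)\leq n+3,\qquad\uBJ(J_{n,m}^{\,g})\leq g(n+3).
\end{equation}

\section{Two-bridge sequences need five changes}\label{sec:lower}

Call an element of $\mathrm{PGL}_2(\Z)$ a \emph{full twist} if it is conjugate to $z\mapsto z\pm2$. We use the following theorem of Torisu and of Darcy and Sumners \cite{Torisu,DS}, a consequence of the cyclic surgery theorem. If two knots, each two-bridge or trivial, differ by a crossing change, then they are $L(r,s)$ and $L(r,\tau s)$ for some slopes $r,s$ and some full twist $\tau$.

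We have $L(r,\tau s)=L(\tau^{-1}r,s)$, and full twists are closed under conjugation and inversion. By Schubert's classification we may therefore use any pair of slopes for the first knot, in either order. So a sequence counted by $u_2(L(\infty,s))$ gives a sequence of slopes of the same length. It starts at $s$, each step applies a full twist, and it ends at an integer.

\subsection{From slopes to pairings}\label{sub:pairings}

The reflections in the sides of the ideal triangle with vertices $0,1,\infty$ act on slopes by
\[
a(z)=\frac{z}{2z-1},\qquad b(z)=-z,\qquad c(z)=2-z.
\]
They generate the ideal triangle group $W=\Z/2*\Z/2*\Z/2$, in which the stabilizer of $0$ is $\langle a,b\rangle$. The orbit $W\cdot0$ consists of the fractions with even numerator. The group $\mathrm{PGL}_2(\Z)$ is the semidirect product of $W$ with the symmetries of the triangle, and these permute $a,b,c$. Since $cb(z)=z+2$, every full twist has the form $h\,ef\,h^{-1}$, with $h\in W$ and distinct letters $e,f\in\{a,b,c\}$.

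Write a word $w$ in $a,b,c$ along the bottom of a rectangle. A \emph{pairing} of $w$ is a family of disjoint arcs in the rectangle, with one arc ending at each letter. Each arc joins two letters, or sends a letter to the left side, or sends a letter to the right side. An arc is \emph{free} if it
\begin{itemize}
\item joins two equal letters (a \emph{free pair}), or
\item sends $b$ or $c$ to the left, or
\item sends $a$ or $b$ to the right.
\end{itemize}
All other arcs are \emph{costly}. Let $\|w\|$ be the least number of costly arcs in a pairing of $w$. This is a variant of the cancellation norm of \cite{BGKM}, in its description by noncrossing matchings \cite{GaKr}. We claim that
\begin{equation}\label{eq:norm}
u_2\big(L(\infty,w(0))\big)\geq\|w\|.
\end{equation}

First, $\|w\|$ depends only on the element of $W$. If a square $ee$ is inserted, join its two letters. If a square is deleted, splice the arcs at its two letters, and discard the result if it no longer ends on a letter. Splicing free arcs gives a free arc, so the number of costly arcs does not grow.

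Second, appending $a$ or $b$ does not increase $\|w\|$, since the new letter can be sent to the right. These letters are involutions, so $\|w\|$ is unchanged. Hence $\|w\|$ depends only on the slope $w(0)$.

Third, $\|h\,ef\,h^{-1}w\|\leq\|w\|+1$. Indeed, join $e$ to $f$ and join the letters of $h$ to those of $h^{-1}$ by nested arcs. So a full twist changes $\|w\|$ by at most one.

Finally, an integer in $W\cdot0$ is even, and so equals $(cb)^j(0)$ or $(bc)^j(0)$ for some $j\geq0$. Sending every letter to the left shows that these words have norm zero. This proves \eqref{eq:norm}.

\subsection{Counting costly arcs}\label{sub:count}

Put
\[
w_n=(ab)^n\,cbcbc\,(ac)^{n+1},\qquad v=w_n\,bab\,(cb)^{m/2}.
\]
The definitions give $ab(z)=[0,2,z]$, $cbcbc(z)=6-z$ and $ac(1-1/x)=1-1/(x+2)$. Therefore $w_n(1-1/x)=[0,2n,5,2n+2+x]$. Also $bab(cb)^{m/2}(z)=1-[1,2,m+z]$, so $v(z)=[0,2n,5,2n+2,1,2,m+z]$. Hence
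\[
K_n=L(\infty,w_n(0)),\qquad J_{n,m}^{\,g}=L(\infty,v^g(0)).
\]
For $n\geq2$ and even $m\geq4n+12$ we show that
\begin{equation}\label{eq:count}
\|w_n\|\geq n+3,\qquad\|v^g\|\geq g(n+3).
\end{equation}

In both words every $c$ is in an odd position and every $b$ is in an even position. In a copy of $w_n$, the $n$ \emph{early} letters $a$ in $(ab)^n$ are in odd positions, and the $n+1$ \emph{middle} letters $a$ in $(ac)^{n+1}$ are in even positions. The \emph{late} $a$ in $bab$ is in an odd position.

Fix a pairing. The letters beneath an arc joining two letters are paired among themselves, so the ends of that arc have opposite parity. This has three consequences. Letters in odd positions lie on different arcs. A free pair consists of an odd $a$ and an even $a$. A letter $c$ lies on a costly arc unless it is sent to the left.

\smallskip
\noindent\textit{The basic count.}
Consider a copy of $w_n$ in which no early $a$ is sent to the right or joined to an $a$ outside that copy. Let $t$ be the number of free pairs joining an early $a$ to a middle $a$, and suppose $t\geq1$. These pairs are nested. Say the outermost one ends at the $i$th middle $a$, so that $i\geq t$. It covers $i+2$ letters $c$. These letters and the other $n-t$ early letters $a$ are all in odd positions. They give
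\begin{equation}\label{eq:basic}
n+2+(i-t)
\end{equation}
different costly arcs.

\smallskip
\noindent\textit{The word $w_n$.}
If no $c$ is sent to the left, the letters $c$ give $n+4$ costly arcs. Otherwise let $c_*$ be the last $c$ sent to the left. No letter before $c_*$ is sent to the right or joined to a letter after $c_*$.

Suppose $t=0$, so there are no free pairs. The letters $a$ before $c_*$ and the letters $c$ after $c_*$ then lie on different costly arcs. They include all early letters $a$ and one letter from each of the $n+1$ factors $ac$. This gives $2n+1\geq n+3$ costly arcs.

Suppose $t\geq1$. By \eqref{eq:basic} we may assume $i=t$, so $i\leq n$. The last three letters $cac$ of $w_n$ then lie beyond all free pairs. They cannot be sent left, right and left, so one of them lies on a costly arc. This arc does not end at a covered $c$. It does not end at an early $a$ either, since by parity it would then be a free pair. So it is not counted in \eqref{eq:basic}, and $\|w_n\|\geq n+3$.

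\smallskip
\noindent\textit{The word $v^g$.}
Call each factor $w_nbab$ a \emph{core} and each factor $(cb)^{m/2}$ a \emph{spacer}. A spacer is \emph{heavy} if none of its letters $c$ is sent to the left. Each heavy spacer accounts for $m/2\geq2(n+3)$ costly arcs of its own. In every other spacer choose one $c$ that is sent to the left, and cut the word there. No arc joins two different pieces. It thus suffices to find $j(n+3)$ costly arcs in a piece containing $j$ cores.

The last piece contains $j$ heavy spacers and every other piece contains $j-1$. This is enough unless $j=1$ and the piece is not the last. In that case no letter of the piece is sent to the right, so each of its letters $a$ is in a free pair within the core or on a costly arc.

Suppose $t\geq1$. If the late $a$ is not in a free pair, it lies on a costly arc. If it is, then that pair covers the last $c$ of the core, and this $c$ lies on a costly arc. Either letter is in an odd position and is not used in \eqref{eq:basic}. So we have $n+3$ costly arcs.

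Suppose $t=0$. If the late $a$ is not in a free pair, the letters $a$ lie on $2n+2$ different costly arcs. Otherwise it is joined to a middle $a$, say the $i$th. There are $n+i-1$ letters $a$ outside this pair and $n+2-i$ letters $c$ beneath it. They lie on $2n+1\geq n+3$ different costly arcs. This proves \eqref{eq:count}.

\subsection{An exact unknotting number}\label{sub:lattice}

We now bound $u$ itself for $C(6,5,8,1,2,m)$, with $m\geq24$ even. The method, including the use of independence modulo two, is that of \cite[Section~3.1]{DKT}.

Reversing the entries does not change the knot, and $[m,2,1,8,5,6]=d/824$ with $d=824m+285$. Write $[a_0,a_1,\ldots]^-=a_0-1/[a_1,\ldots]^-$. Then
\[
\frac{d}{824}=[m,-2,\underbrace{2,\ldots,2}_{8},6,-6]^-,\qquad
\frac{d}{d-824}=[\underbrace{2,\ldots,2}_{m-1},4,10,2,2,2,2,7]^-.
\]
Let $H$ be the choice of mirror whose branched double cover $\Sigma$ bounds the linear plumbing with the first list of weights. These weights are even, so the plumbing matrix is a symmetrized Seifert matrix for $H$. Its pivots have the signs of the weights. Hence $\sigma(H)=10-2=8$ and $u(H)\geq4$. The second list gives a positive definite plumbing of rank $m+6$ and determinant $d$, with boundary $-\Sigma$.

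Suppose $u(H)=4=\sigma(H)/2$. By \cite[Theorem~3 and Lemma~2.2]{Owens}, $\Sigma$ then bounds a simply connected positive definite four-manifold whose form has rank eight and determinant $d$, with four pairwise orthogonal basis vectors of square two. Glue it to the second plumbing. Donaldson's theorem \cite{Donaldson} embeds the orthogonal sum of the two forms in $\Z^{m+14}$. The index is $d$, which is odd, so the combined basis is independent modulo two.

In particular, two basis vectors of square two have different supports. They share one coordinate if they are adjacent and none otherwise. Up to a signed permutation, each chain of them therefore has the form $e_1-e_2,e_2-e_3,\ldots$, and different chains use disjoint blocks of coordinates. The blocks have sizes $m,5,2,2,2,2$, and one coordinate is left over.

Let $X,Y,Z$ be the vertices of weights $4,10,7$, so that $X\cdot Y=-1$ and $X\cdot Z=Y\cdot Z=0$. They are constant on the four blocks of size two. Call these values $X_i,Y_i,Z_i$ for $1\leq i\leq4$, and use the index $0$ for the leftover coordinate.

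\smallskip
\noindent\textit{The vertex $X$.}
On the long block $Y$ and $Z$ are constant, and $X$ is a constant plus a unit vector. Since $m>11$, all three constants vanish. On the block of size five $X$ is constant, hence zero. This leaves $X_0^2+2\sum_{i\geq1}X_i^2=3$. After relabeling and changing signs, $X_0=X_1=1$ and $X_2=X_3=X_4=0$.

\smallskip
\noindent\textit{The vertex $Y$.}
On the block of size five, $Y=(y-1,y,y,y,y)$. Since $Y$ has even square, $5y-1$ and $Y_0$ have the same parity. If both were even, then modulo two $Y$ would be a sum of basis vectors of square two. So both are odd, and $Y\cdot Y=10$ forces $y=0$. Now $Y_0^2+2\sum_{i\geq1}Y_i^2=9$ and $Y_0+2Y_1=-1$. Up to the order of the last three entries,
\[
(Y_0,\ldots,Y_4)=(-1,0,\pm2,0,0)\quad\text{or}\quad(1,-1,\pm1,\pm1,\pm1).
\]

\smallskip
\noindent\textit{The vertex $Z$.}
From $X\cdot Z=0$ we get $Z_0=-2Z_1$. On the block of size five, $Z=(z,z,z,z,z+1)$. Since $Z\cdot Z=7$ is odd and $Z_0$ is even, $z$ is even, and hence zero. Thus $3Z_1^2+Z_2^2+Z_3^2+Z_4^2=3$ and
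\[
\tfrac12\,Y\cdot Z=(Y_1-Y_0)Z_1+Y_2Z_2+Y_3Z_3+Y_4Z_4.
\]
If $Z_1=\pm1$, then $Z_2=Z_3=Z_4=0$ and the right-hand side is $\pm1$ or $\pm2$. If $Z_1=0$, then $Z_2,Z_3,Z_4=\pm1$ and the right-hand side is $\pm2$ or odd. This contradicts $Y\cdot Z=0$, so $u(H)\geq5$.

\section{Putting it together}\label{sec:cor}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A two-bridge knot is prime and alternating, so each of its minimal diagrams is alternating and is related by flypes to a standard four-plat \cite{MT}. Flypes do not alter the set of knots obtained by one crossing change \cite[Lemma~2.4]{BH-BJ}, and a crossing change in a four-plat gives a four-plat. So a change in a minimal diagram of a two-bridge knot gives a two-bridge knot or the unknot. In particular $u_2\leq\uBJ$.

The values of $u_2$ and $\uBJ$ in (a) and (b) now follow from \eqref{eq:BJupper}, \eqref{eq:norm} and \eqref{eq:count}. The upper bounds on $u$ are in Section~\ref{sub:shortcut}, and Section~\ref{sub:lattice} supplies the lower bound for (c).
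\end{proof}

\subsection{Alternating counterexamples}

\begin{Corollary}\label{cor:BJ}
There are infinitely many two-bridge knots $K$ such that $u(K')\geq u(K)$ for every knot $K'$ obtained by changing a crossing in a minimal diagram of $K$. The difference $\uBJ-u$ is unbounded on these knots, and one of them has at most sixteen crossings. In particular, the Bernhard--Jablan conjecture is false for prime alternating knots.
\end{Corollary}

\begin{proof}
Start from a two-bridge knot $J$. As long as possible, make a change in a minimal diagram that lowers $u$. Suppose this stops at $K$ after $j$ steps. As in the previous proof, $K$ is two-bridge or trivial, and its crossing number is at most that of $J$. We have $u(J)=j+u(K)$ and $\uBJ(J)\leq j+\uBJ(K)$, so
\[
\uBJ(K)-u(K)\geq\uBJ(J)-u(J).
\]
If the right-hand side is positive, then $K$ is nontrivial, and it has the stated property because the process stopped. The choice $J=C(4,5,7)$ gives the bound of sixteen crossings. The choice $J=J_{2,20}^{\,g}$ gives $\uBJ(K)-u(K)\geq g$, so infinitely many different knots $K$ occur.
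\end{proof}

\begin{Remark}
For $k=4$ and $x=7$ the knot \eqref{eq:three} is $L(3/13,22/3)$, and Section~\ref{sub:shortcut} unknots it in two steps through two-bridge knots. Since $u_2(C(4,5,7))=5$, the two-bridge knots $C(4,5,7)$ and $L(3/13,22/3)$ have Gordian distance two, but no two-bridge knot is adjacent to both. So iterating the distance one classification of \cite{Torisu,DS} does not find all pairs at distance two.
\end{Remark}

\section{Checking the first example}\label{sec:checks}

The proofs do not rely on this section. It gives two other ways to test the sequence for $C(4,5,7)$.

\subsection{Determinants}

Give the edges $12$ and $34$ in Figure~\ref{fig:seed} the labels $e,f\in\{\pm1\}$. The weighted count of spanning trees of the tetrahedron is
\[
ef(p+q+r+s)+e(p+r)(q+s)+f(p+s)(q+r)+pq(r+s)+rs(p+q).
\]
Substitute $(p,q,r,s)=(4/5,-2,-2,7/8)$ and multiply by the product $40$ of the denominators. The determinant of the knot is then $|156+54e-268f-93ef|$. This gives the first three rows below, and the first and third agree with the slopes found in Section~\ref{sub:shortcut}.
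\begin{center}
\begin{tabular}{@{}c c l r@{}}
\toprule
Changes & $(e,f)$ & Knot & Determinant\\
\midrule
$0$ & $(1,1)$ & $C(4,5,7)$ & $151$\\
$1$ & $(-1,1)$ & not two-bridge & $73$\\
$2$ & $(-1,-1)$ & $L(3/13,22/3)$ & $277$\\
$3$ & & $L(17/7,22/3)$ & $103$\\
$4$ & & $L(7,22/3)$ & $1$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{A code for the diagram}

The proof of \cite[Theorem~1.3]{BH-small} uses the diagram of $15n9318$ with Dowker--Thistlethwaite code
\[
(4,14,20,22,24,16,-26,2,-28,10,6,8,-30,-12,-18).
\]
Switch the crossing with entry $-30$. Add a full twist to the region with entries $14,2$, and another to the region with entries $20,6,22,8,24$. Up to flypes and mirror image, the result is the diagram of Figure~\ref{fig:seed}, with code
\[
(6,20,18,26,28,30,32,\underline{22},-34,4,2,-36,14,8,10,12,\underline{38},-16,-24).
\]
Negating $38$ and then $22$ makes the first two changes in the table.

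\begin{thebibliography}{99}

\bibitem{Bernhard} J.A.~Bernhard. Unknotting numbers and minimal knot diagrams. \textit{J. Knot Theory Ramifications} 3 (1994), 1--5.

\bibitem{Bleiler} S.A.~Bleiler. A note on unknotting number. \textit{Math. Proc. Cambridge Philos. Soc.} 96 (1984), 469--471.

\bibitem{BGKM} M.~Brandenbursky, \'S.R.~Gal, J.~Kedra and M.~Marcinkowski. Cancelation norm and the geometry of biinvariant word metrics. arXiv:1310.2921.

\bibitem{BH-BJ} M.~Brittenham and S.~Hermiller. A counterexample to the Bernhard--Jablan unknotting conjecture. \textit{Exp. Math.} 30 (2021), 547--556. arXiv:1705.05985.

\bibitem{BH-add} M.~Brittenham and S.~Hermiller. Unknotting number is not additive under connected sum. arXiv:2506.24088.

\bibitem{BH-small} M.~Brittenham and S.~Hermiller. Unknotting number and connected sums: The knots $4_1$ and $5_1$. arXiv:2601.18757.

\bibitem{BZ} G.~Burde and H.~Zieschang. \textit{Knots}. De Gruyter Studies in Mathematics 5, Berlin, 1985.

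\bibitem{DS} I.K.~Darcy and D.W.~Sumners. Rational tangle distances on knots and links. \textit{Math. Proc. Cambridge Philos. Soc.} 128 (2000), 497--510.

\bibitem{Donaldson} S.K.~Donaldson. The orientation of Yang--Mills moduli spaces and 4-manifold topology. \textit{J. Differential Geom.} 26 (1987), 397--428.

\bibitem{DKT} A.~Dranowski, Y.~Kabkov and D.~Tubbenhauer. Unknotting number is strictly subadditive for the trefoil. arXiv:2611.29233.

\bibitem{GaKr} S.~Gadgil and M.~Krishnapur. Random words in free groups, non-crossing matchings and RNA secondary structures. arXiv:2007.12109.

\bibitem{GK} J.R.~Goldman and L.H.~Kauffman. Knots, tangles, and electrical networks. \textit{Adv. in Appl. Math.} 14 (1993), 267--306.

\bibitem{Jablan} S.~Jablan. Unknotting number and $\infty$-unknotting number of a knot. \textit{Filomat} 12 (1998), 113--120.

\bibitem{JS} S.~Jablan and R.~Sazdanovi\'c. Unlinking number and unlinking gap. arXiv:math/0503270.

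\bibitem{Lee1} S.-J.~Lee. Computation of unknotting numbers: which knot breaks the Bernhard--Jablan conjecture? arXiv:2609.09861.

\bibitem{Lee2} S.-J.~Lee. Negative-definite plumbings and new unknotting numbers. arXiv:2610.25430.

\bibitem{McCoy} D.~McCoy. Alternating knots with unknotting number one. \textit{Adv. Math.} 305 (2017), 757--802.

\bibitem{McCoyPark} D.~McCoy and J.~Park. Special alternating links of minimal unlinking number. arXiv:2603.10732.

\bibitem{MT} W.~Menasco and M.~Thistlethwaite. The classification of alternating links. \textit{Ann. of Math.} 138 (1993), 113--171.

\bibitem{Owens} B.~Owens. Unknotting information from Heegaard Floer homology. \textit{Adv. Math.} 217 (2008), 2353--2376.

\bibitem{Torisu} I.~Torisu. The determination of the pairs of two-bridge knots or links with Gordian distance one. \textit{Proc. Amer. Math. Soc.} 126 (1998), 1565--1571.

\end{thebibliography}
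\end{document}
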